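\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Unlabeled Multi-Robot Motion Planning amid Obstacles:\\ Separation Alone Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study motion planning for $m$ indistinguishable unit discs in a polygonal workspace with any number of holes. The problem is PSPACE-hard. Known efficient algorithms assume that the start and target positions are far from one another, and also that the workspace is simple or that these positions have obstacle-free room around them.

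We show that the second assumption is unnecessary. If the start positions are pairwise at distance at least $18$, and so are the target positions, then solvability can be decided, and a plan computed, in polynomial time. Nothing is assumed about the obstacles or about distances between starts and targets. If moreover every start is at distance at least $3$ from every target, then a plan exists whenever each component of the free space has as many starts as targets. The constant $3$ is optimal. A plan also exists under this counting condition if all starts and targets are pairwise at distance at least $\rho\ge 6$, and we then compute one of total length $(1+O(1/\rho))$ times the optimum. Unlike in simple polygons, distance $4$ is not enough: three robots can be deadlocked at any separation below $\sqrt{21}$.
\end{abstract}

\section{Introduction}

In multi-robot motion planning (MRMP), a team of robots has to travel from given start positions to given target positions without hitting an obstacle or each other. In the \emph{unlabeled} version the robots are interchangeable, and a plan is successful if it fills all targets. We consider unit discs in the plane, the standard model for fleets of identical mobile robots.

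The dimension of the configuration space grows with the number of robots, and the problem is intractable in general. Hard instances, however, pack robots tightly. It is therefore natural to ask whether the problem becomes easy when the robots start and end far apart. Adler, de Berg, Halperin and Solovey~\cite{adler} proved that it does in a simple polygon. Real workspaces contain obstacles, and Banyassady et al.~\cite{bany} asked whether conditions of the same kind can guarantee a solution, and an efficient algorithm, in their presence.

The difficulty is that two robots can overlap through a gap that neither of them can cross. They then obstruct each other, but cannot exchange roles. In a simple polygon such interferences have a tree structure, and the components of the free space can be handled one after the other. Around an obstacle they can form cycles. Earlier algorithms for workspaces with holes avoid this by requiring room around every start and target. In this paper we deal with the interferences directly, and obtain algorithms for arbitrary obstacles.

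\paragraph{Related work.}
Schwartz and Sharir~\cite{piano} showed that motion planning is polynomial for a fixed number of degrees of freedom. Hopcroft, Schwartz and Sharir~\cite{hss} proved PSPACE-hardness for many labeled rectangles. Solovey and Halperin~\cite{sh} proved it for unlabeled unit squares, and Abrahamsen et al.~\cite{abr} for unlabeled unit discs in a polygon with holes. Abrahamsen and Halperin~\cite{ten} list the transition between easy and hard instances among ten open problems in geometric robotics.

For simple polygons, Adler et al.~\cite{adler} find a plan whenever all starts and targets are at pairwise distance at least $4$ and their numbers agree in each component of the free space. Banyassady et al.~\cite{bany} distinguish the \emph{monochromatic} separation $\mu$, among starts and among targets, from the \emph{bichromatic} separation $\beta$, between a start and a target. They give unsolvable instances for $\mu<4$ and for $\beta<3$, and an algorithm for $\mu=4$ and $\beta=3$, with no condition on $\beta$ if the free space is connected.

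For polygons with holes, Solovey, Yu, Zamir and Halperin~\cite{syzh} compute a plan of length at most $\OPT+4m$. They assume separation $4$ and distance $\sqrt5$ from every start and target to the obstacles. Farhana, Filtser and Goldshtein~\cite{ffg} recently obtained a range of trade-offs between these two distances. The smallest obstacle distance they allow is about $1.354$, with separation about $3.291$. A robot that touches a wall has obstacle distance $1$, and they show that below $1.354$ there are instances without a plan of the weakly monotone kind that they construct. For labeled robots, Solomon and Halperin~\cite{solomon} and Agarwal et al.~\cite{aght} assume that each start and target lies in an obstacle-free disc of radius $2$.

\paragraph{Contributions.}
None of our results restricts the number of holes, or assumes any distance to the obstacles beyond non-collision. Call an instance \emph{balanced} if each component of the free space contains equally many starts and targets. This is necessary for a solution.

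We start in Section~\ref{sec:lower} with lower bounds. Holes do change the problem: for every $\mu<\sqrt{21}\approx4.58$ there is an unsolvable instance with three robots, even if $\beta$ is large and all starts and targets lie in one component.

In Section~\ref{sec:six} we show that for $\mu=\beta=6$ every balanced instance is solvable in polynomial time (Theorem~\ref{thm:six}). This answers the question of Banyassady et al. For $\mu=\beta=\rho\ge6$ the plan has length $(1+O(1/\rho))\,\OPT$ (Theorem~\ref{thm:length}).

In Section~\ref{sec:mono} we drop the bichromatic separation. Balanced instances can then be unsolvable, however large $\mu$ is. Nevertheless, for $\mu=18$ we decide solvability and compute a plan in polynomial time (Theorem~\ref{thm:decide}). Thus a constant spacing between the robots, at the start and at the end, takes the problem from PSPACE-hard to polynomial. We also show that for $\mu\ge18$ the exact threshold for guaranteed solvability is $\beta=3$ (Theorem~\ref{thm:three}). We do not claim that $6$ and $18$ are optimal.

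The main idea is that an interference through a gap cannot travel. As long as two moving robots keep overlapping, they stay at the same gap. A planar duality argument then shows that a parked robot can let another one pass, provided that it can itself move a distance of $4$. In this maneuver both robots may have to move at once.

We borrow the motion graph from~\cite{adler} and the pebble argument from Kornhauser~\cite{korn}. Our Lemma~\ref{lem:gate} is a local counterpart of the bound on interference sets in simple polygons~\cite[Lemma~3]{adler}. The coordination diagram of two paths is due to O'Donnell and Lozano-P\'erez~\cite{odl}, and starting from an optimal matching of shortest paths follows~\cite{syzh}.

\section{Definitions and notation}\label{sec:def}

The \emph{workspace} $\W\subset\R^2$ is a bounded open polygonal region with $n$ edges, possibly with holes, and $\Ob=\R^2\setminus\W$ is the \emph{obstacle space}. We write $\D_r(x)$ and $\cD_r(x)$ for the open and closed discs of radius $r$ about $x$. Robots are open unit discs, so the \emph{free space} $\F=\{x:\D_1(x)\cap\Ob=\emptyset\}$ is compact. Two positions $p,q\in\F$ \emph{conflict} if $|p-q|<2$. The disc $\D_2(p)$ is the \emph{aura} of $p$.

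\paragraph{The problem.}
An instance consists of $\W$ and sets $S,T\subset\F$ of $m$ starts and $m$ targets. A \emph{plan} is a family of $m$ paths $[0,1]\to\F$ that begin at the points of $S$, end at the points of $T$, and are never in conflict at a common time. Its \emph{length} is the sum of the path lengths, and $\OPT$ is the infimum of this length over all plans.

The points of $S\cup T$ are the \emph{terminals}. The instance has separation $\mu$ and $\beta$ if any two starts, and any two targets, are at distance at least $\mu$, and every start is at distance at least $\beta$ from every target. The \emph{charge} of a set $Q$ is $|S\cap Q|-|T\cap Q|$.

\medskip
We use three standard facts.

\begin{fact}[planar duality, see~\cite{newman}]\label{f:dual}
Let $Q$ be a closed disc or rectangle, let $x,y\in\partial Q$, and let $C\subset Q$ be a closed set containing $x$ and $y$. If $x$ and $y$ lie in different components of $C$, then a path in $Q\setminus C$ joins the two arcs of $\partial Q\setminus\{x,y\}$.
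\end{fact}

\begin{fact}[\cite{piano}]\label{f:alg}
The components of a semialgebraic set are path-connected. If the dimension and the degrees are bounded, one can compute them, and a semialgebraic path between two given points of a component, in polynomial time.
\end{fact}

\begin{fact}[see~\cite{chew}]\label{f:geo}
A locally shortest path in $\F$ is continuously differentiable, and consists of line segments and of unit circular arcs centered at vertices of $\Ob$. A shortest path between two points can be computed in polynomial time.
\end{fact}

Running times refer to the real RAM. Our decision procedures use only Fact~\ref{f:alg}, so for rational input they are also polynomial in the bit model.

\section{Lower bounds on the separation}\label{sec:lower}

It is convenient to use points, segments and circular arcs as obstacles, inside a large box. We first show that this is harmless.

\begin{lemma}\label{lem:polygonal}
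If a balanced instance with such obstacles is unsolvable, then so is some balanced polygonal instance with at least the same separations. Terminals that were in a common component remain so.
\end{lemma}
\begin{proof}
For $r\le1$, consider the compact set of collision-free placements of $m$ numbered discs of radius $r$. Let $K_r$ be the component that contains the start placement. Suppose that for every $r<1$ the set $K_r$ contains a placement on $T$. The $K_r$ are nested, compact and connected, so their intersection is connected and also contains a placement on $T$. It consists of valid placements of unit discs, which contradicts unsolvability.

Hence the instance is unsolvable for some radius $r<1$. Replace the obstacles by a polygonal neighborhood that stays within distance $1-r$ of them. For radius $r$ the instance remains unsolvable, and all of $\F$ remains free. Now scale by $1/r$.
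\end{proof}

Both constructions use a blocking mechanism from~\cite{bany}. Take $\varphi$ slightly less than $60^\circ$, and obstacle points
\[
k=(0,2),\qquad k_1=(0,0),\qquad k_2=k+2(\sin\varphi,-\cos\varphi).
\]
Use polar coordinates $(r,\theta)$ about $k$, with $\theta=0$ at $k_1$ and $\theta=\varphi$ at $k_2$. Let $\Lambda$ be the cone $0\le\theta\le\varphi$, and $\Delta$ the triangle $kk_1k_2$. Since $|k_1-k_2|<2$, the only free points of $\partial\Delta$ are the midpoint $e_1$ of $kk_1$ and the midpoint $e_2$ of $kk_2$. Every free point has $r\ge1$, and therefore
\begin{equation}\label{eq:ray}
\text{two free points with the same $\theta$ and with $r<3$ conflict.}
\end{equation}
Below, $\delta>0$ is small and $\eta>0$ is much smaller than $\delta$. The first lemma is the bichromatic lower bound of~\cite{bany}, in a form that allows any $\mu$.

\begin{lemma}\label{lem:beta}
For every $\beta<3$ and every $\mu$ there is an unsolvable balanced instance with two robots.
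\end{lemma}
\begin{proof}
Add the arc $\{r=4-\eta\}\cap\Lambda$ as an obstacle. Add two walls on the line that bisects $\Lambda$, one from $k$ away from the cone and one from the arc outward, both reaching the box. The free points of $\Lambda\setminus\Delta$ with $r\le3-\eta$ form a set $P$ that no robot can enter or leave. It contains the arc $r=3-\eta$, $\delta\le\theta\le\varphi-\delta$. Put a start and a target at the ends of this arc. Their distance can be made arbitrarily close to $3$.

The unit arc about $k$ from $e_1$ to $e_2$, extended by its two tangent rays, is free. Put the second start far out on the ray at $e_1$, and the second target far out on the other ray. The second robot has to cross the bisecting line, and can do so only in $\Delta$. So at some point it traverses $\Delta$ from $e_1$ to $e_2$. Its angle goes from $0$ to $\varphi$, and at some moment it equals the angle of the robot in $P$. This contradicts~\eqref{eq:ray}.
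\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9,font=\small]
\filldraw[fill=black!8,draw=black!30] (0,0)--(-1.732,1)--(-1.732,-3)--(0,-2)--cycle;
\filldraw[fill=black!18,draw=black!30] (0,0)--(-1.732,1)--(-1.732,3)--(0,2)--(1.696,.94)--cycle;
\draw[very thick] (0,-2) arc[start angle=-90,end angle=0,radius=3.98];
\draw[blue] (0,-1) arc[start angle=270,end angle=90,radius=1];
\draw[blue] (0,-1) arc[start angle=90,end angle=210,radius=1];
\draw[blue] (-.866,.5) arc[start angle=-30,end angle=90,radius=1];
\draw[blue,->] (0,1) arc[start angle=-90,end angle=-32,radius=1] -- ++(58:2);
\draw[blue] (0,-1) arc[start angle=-90,end angle=-36,radius=2.98];
\foreach \p in {(0,0),(0,2),(1.696,.94),(-1.732,3),(-1.732,1),(-1.732,-1),(-1.732,-3),(0,-2),(-2,0),(-2,-2),(-.732,2.732),(-2.732,2),(-.366,-3.366)} \fill \p circle (1.6pt);
\foreach \p in {(2.411,.228),(-.866,-2.5),(-1.732,2)} \fill[green!55!black] \p circle (3pt);
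\node[above] at (0,2) {$k$}; \node[below right] at (0,0) {$k_1$}; \node[right] at (1.696,.94) {$k_2$};
\node[left] at (-1.732,3) {$a_1$}; \node[left] at (-1.732,1) {$a_2$}; \node[left] at (-1.732,-1) {$a_3$};
\node[left] at (-1.732,-3) {$a_4$}; \node[below right] at (0,-2) {$a_5$};
\node[right] at (2.411,.228) {$s_0$}; \node[below right] at (-.866,-2.5) {$s_1$}; \node[left] at (-1.732,2) {$s_2$};
\node[below right] at (0,-1) {$h_1$}; \node[below left] at (-.866,.5) {$h_2$}; \node[right] at (.848,1.55) {$e_2$};
\end{tikzpicture}
\caption{The instance of Lemma~\ref{lem:deadlock}. Obstacles are black, starts are green, and free paths are blue. The light and dark regions contain $R_1$ and $R_2$.}\label{fig:deadlock}
\end{figure}

\begin{lemma}\label{lem:deadlock}
For every $\mu<\sqrt{21}$ and every $\beta$ there is an unsolvable instance with three robots whose terminals all lie in one component of $\F$.
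\end{lemma}
\begin{proof}
See Figure~\ref{fig:deadlock}. Besides $k,k_1,k_2$, the obstacles are:
\begin{itemize}
\item the points $a_1,a_2,a_3,a_4=(-\sqrt3,3),(-\sqrt3,1),(-\sqrt3,-1),(-\sqrt3,-3)$ and $a_5=(0,-2)$;
\item the points $(-2,0)$, $(-2,-2)$ and $(1-\sqrt3,1+\sqrt3)$, which leave no free point on the segments $a_2a_3$, $a_3a_4$ and $a_1k$;
\item two \emph{caps}, $s_1+(1/2,-\sqrt3/2)$ and $s_2-(1,0)$, where $s_1$ and $s_2$ are the midpoints of $a_4a_5$ and $a_1a_2$;
\item the quarter circle with center $z=(0,2-\eta)$ from $a_5$ to $(4-\eta,2-\eta)$.
\end{itemize}
Let $h_1$ and $h_2$ be the midpoints of $k_1a_5$ and $k_1a_2$. Let $s_0$ be obtained by rotating $h_1$ counterclockwise about $z$ through the angle $\varphi-\delta$. The starts are $s_0,s_1,s_2$. As $\varphi\to60^\circ$ and $\delta,\eta\to0$, we have $s_0\to(3\sqrt3/2,1/2)$, and all three distances between the starts tend to $\sqrt{21}$.

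Direct inspection shows that the following curves are free: the arc about $z$ from $s_0$ to $h_1$; the unit arcs about $a_5$ from $s_1$ to $h_1$, about $a_2$ from $s_2$ to $h_2$, about $k_1$ from $h_1$ via $h_2$ to $e_1$, and about $k$ from $e_1$ to $e_2$; and the tangent ray at $e_2$. We put the targets far out, and far apart, on this ray. Then all terminals lie in one component.

Let $R_0$ be the set of free points of $\Lambda\setminus\Delta$ in $\cD_{3-\eta}(z)$. Let $R_1$ be the set of free points in the triangles $k_1a_2a_3$, $k_1a_3a_5$ and $a_3a_4a_5$. Let $R_2$ be the set of free points in $k_1a_2k$, $a_1a_2k$ and $\Delta$. These sets are closed, and $s_i\in R_i$. The triangle formed by a cap and the segment that defines $s_i$ has $s_i$ as its only free point. So a robot can leave $R_0$ only at $h_1$, leave $R_1$ only at $h_1$ or $h_2$, and leave $R_2$ only at $h_2$ or $e_2$. We claim that
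\[
R_0\setminus\{h_1\}\subset\{r<3,\ 0<\theta<\varphi\},\qquad R_1\subset\D_2(h_1),\qquad R_2\subset\D_2(h_2).
\]
The first inclusion holds because $\cD_{3-\eta}(z)\subset\D_3(k)\cup\{h_1\}$, and points with $2\le r<3$ on the rays bounding $\Lambda$ are not free. For the other two, note that each of the six triangles has obstacle points as vertices and sides of length at most $2$. Its free points therefore lie in the convex hull of the midpoints of its sides. The midpoints of $a_2a_3$, $a_3a_4$ and $a_1k$ are at distance exactly $2$ from the relevant point $h_i$, but are not free. All other midpoints are at distance at most $\sqrt3$, except that
\[
|e_2-h_2|^2=4+\sqrt3\sin\varphi-3\cos\varphi<4.
\]
This proves the claim.

Consider a plan up to the first time that a robot $A$ reaches $e_2$. The set $R_2$ never holds two robots, since a robot arriving at $h_2$ would conflict with the one inside. The set $R_0\setminus\{h_1\}$ is never empty. Indeed, at the first such time one robot would be at $h_1$. The other two could not be in $R_1$, so both would be in $R_2$.

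Hence the largest angle $\theta$ of a robot in $R_0$ always lies strictly between $0$ and $\varphi$. It changes continuously, since robots enter and leave $R_0$ with $\theta=0$. When $A$ makes its final traversal of $\Delta$ from $e_1$ to $e_2$, its angle must at some moment equal this largest angle. This contradicts~\eqref{eq:ray}.
\end{proof}

Our positive results are special to the plane. In $\R^3$, take the union of two long parallel cylinders of radius $1$ whose axes are at distance $1$. A unit ball must stay on one of the axes, and balls on different axes cannot pass each other. So there no separation guarantees a solution.

\section{Well-spaced terminals}\label{sec:six}

In this section the instance is balanced and \emph{well-spaced}: any two distinct terminals are at distance at least $6$. We allow a terminal to be both a start and a target, because Section~\ref{sec:mono} needs this case. The spacing ensures that
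\begin{equation}\label{eq:space}
\cD_4(w)\cap\D_2(w')=\emptyset=\D_4(w)\cap\cD_2(w')\qquad\text{for distinct terminals }w,w'.
\end{equation}

\subsection{Preliminaries}

\paragraph{Gates.}
A \emph{gate} is a segment $k_1k_2$ with $k_1,k_2\in\Ob$ and $0<|k_1-k_2|<2$. Two positions $p,q\in\F$ \emph{conflict across} a gate if they conflict and the segment $pq$ meets the gate. A gate contains no free point, since each of its points is at distance less than $1$ from an endpoint. For the same reason, the segment between two conflicting positions contains no obstacle point.

\begin{lemma}\label{lem:gate}
Let $p$ and $q$ conflict across a gate $g$ with midpoint $o$.
\begin{enumerate}
\item[(i)] Both $p$ and $q$ lie in $\D_2(o)$.
\item[(ii)] If $p$ and $q$ move continuously in $\F$ and remain in conflict, then they remain in conflict across $g$, and each stays on its side of the line through $g$.
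\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x$ be a common point of $pq$ and $g=k_1k_2$, say between $o$ and $k_2$. Then
\[
|x-o|<1-|x-k_2|\le|q-k_2|-|x-k_2|\le|x-q|.
\]
Hence $|p-o|<|p-x|+|x-q|<2$. The same argument applies to $q$.

(ii) No endpoint of either segment ever lies on the other one. So whenever the segments meet, they cross transversally at interior points. The set of times at which they meet is thus both open and closed.
\end{proof}

The \emph{territory} $N(w)$ of a terminal $w$ is the component of $\F\cap\cD_2(w)$ that contains $w$. Territories are compact and pairwise disjoint. Gates account for all conflicts with $w$ outside its territory.

\begin{lemma}\label{lem:exists}
If $p\in\F\setminus N(w)$ conflicts with $w$, then it does so across a gate.
\end{lemma}
\begin{proof}
Let $\Gamma\subset\D_2(w)$ be the closed disc with diameter $pw$, and let $c$ be its center. The points $p$ and $w$ lie in different components of $\F\cap\Gamma$. By Fact~\ref{f:dual}, a path $\lambda$ in $\Gamma\setminus\F$ joins the two open half circles between them. Subdivide $\lambda$ at points $x_0,\dots,x_j$ so that the piece from $x_{i-1}$ to $x_i$ lies in $\D_1(k_i)$ for some $k_i\in\Ob$.

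Within $\D_1(k_i)$, deform this piece into the polygonal path $x_{i-1}k_ix_i$. Then deform each path $k_ix_ik_{i+1}$ into the segment $k_ik_{i+1}$. The triangle $k_ix_ik_{i+1}$ is covered by $\D_1(k_i)\cup\D_1(k_{i+1})$, because both discs contain $x_i$ and the midpoint of $k_ik_{i+1}$. So $\lambda$ is homotopic in $\R^2\setminus\{p,w\}$ to the polygonal path $x_0k_1\cdots k_jx_j$.

Close $\lambda$ by a path outside $\Gamma$. The resulting loop has different winding numbers around $p$ and $w$. The same is then true of the deformed loop, so the polygonal path meets the segment $pw$.

Suppose that $x_0k_1$ meets $pw$ at a point $x$, say between $c$ and $w$. Then $|x-w|=|w-c|-|x-c|\le|x-x_0|$. Hence $|k_1-w|\le|k_1-x|+|x-x_0|<1$, which contradicts $w\in\F$. The segment $k_jx_j$ is excluded in the same way. So some $k_ik_{i+1}$ meets $pw$, and this segment is a gate.
\end{proof}

\paragraph{Passing a parked robot.}
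For a terminal $w$, define the local two-robot configuration space
\[
C(w)=\{(p,q):\ p,q\in\F\cap\cD_4(w),\ |p-q|\ge2\}.
\]
A \emph{transit} at $w$ is a path in $\F\cap\cD_4(w)$ whose endpoints $x,y$ lie on the circle $\partial\D_4(w)$. It is \emph{passable} if $(x,w)$ and $(y,w)$ lie in the same component of $C(w)$. In that case a visitor can get from $x$ to $y$ with the help of the robot parked at $w$, which then returns to $w$. By~\eqref{eq:space}, robots parked at other terminals are not disturbed.

\begin{lemma}\label{lem:pass}
Let $\alpha\colon[a,a']\to\F$ be a transit at $w$ that avoids $N(w)$. Let $\gamma\colon[0,1]\to\F\cap\cD_4(w)$ be a path with $\gamma(0)=w$, and put
\[
\Phi=\{(\sigma,\tau)\in[a,a']\times[0,1]:\ |\alpha(\sigma)-\gamma(\tau)|\ge2\}.
\]
Then one of the following holds.
\begin{enumerate}
\item[(i)] The corners $(a,0)$ and $(a',0)$ lie in one component of $\Phi$, and so $\alpha$ is passable.
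\item[(ii)] There are a gate $g$ and a curve in the rectangle, from the side $\tau=0$ to the side $\tau=1$, along which $\alpha(\sigma)$ and $\gamma(\tau)$ always conflict across $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both corners lie in $\Phi$. If they lie in different components, Fact~\ref{f:dual} gives a curve outside $\Phi$ from the side $\tau=0$ to one of the other three sides. At its first point, $\alpha(\sigma)$ conflicts with $w$. By Lemma~\ref{lem:exists} it does so across a gate $g$, with midpoint $o$ say. By Lemma~\ref{lem:gate}, all pairs along the curve conflict across $g$ and lie in $\D_2(o)$. Since $w\in\D_2(o)$, we have $\D_2(o)\subset\D_4(w)$. But $\alpha(a)$ and $\alpha(a')$ are not in $\D_4(w)$. So the curve cannot reach the sides $\sigma=a$ and $\sigma=a'$, and it ends on the side $\tau=1$.
\end{proof}

We call a terminal $w$ \emph{trapped} if its component of $\F$ is contained in $\D_4(w)$, and \emph{mobile} otherwise. A trapped terminal is the only terminal in its component. As the instance is balanced, it belongs to $S\cap T$.

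\begin{lemma}\label{lem:mobile}
If $w$ is mobile, then every transit at $w$ that avoids $N(w)$ is passable.
\end{lemma}
\begin{proof}
Let $\gamma$ be a path in $\F$ from $w$, stopped when it first reaches $\partial\D_4(w)$. In case~(ii) of Lemma~\ref{lem:pass}, both $\gamma(0)$ and $\gamma(1)$ would lie in one open disc of radius $2$, by Lemma~\ref{lem:gate}(i). They are at distance $4$, so case~(i) holds.
\end{proof}

\subsection{The motion graph}

Let $\alpha$ be a path in $\F$ whose endpoints lie outside $\D_4(w)$. An \emph{excursion} of $\alpha$ at $w$ is its restriction to the closure of a maximal interval on which it lies in $\D_4(w)$. Every excursion is a transit.

A path between mobile terminals $u$ and $v$ is \emph{admissible} if all its excursions at trapped terminals are passable. It is a \emph{link} if all its excursions at terminals other than $u$ and $v$ are passable. The \emph{motion graph} $G$ has the mobile terminals as vertices, and has an edge $uv$ whenever there is a link from $u$ to $v$.

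The first lemma shows that a link can be used no matter which of the other terminals are occupied.

\begin{lemma}\label{lem:link}
Let robots be parked at a set $X$ of terminals, and let $\alpha$ be a path between terminals $u,v\notin X$ whose excursions at the points of $X$ are all passable. Then a further robot can be brought from $u$ to $v$ so that all parked robots end where they began. At most one parked robot is displaced at any time. While the robot of $w\in X$ is displaced, it and the traveling robot are both in $\cD_4(w)$.
\end{lemma}
\begin{proof}
By uniform continuity, only finitely many excursions at points $w\in X$ enter the aura of $w$. For such an excursion $[a,a']$, let $c$ and $c'$ be the infimum and supremum of the parameters in $[a,a']$ at which $\alpha$ is in $\D_2(w)$. By~\eqref{eq:space}, the excursion meets no other aura. So the intervals $(c,c')$ are pairwise disjoint. Outside these intervals, and on $[a,c]$ and $[c',a']$, the path conflicts with no point of $X$.

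The robot follows $\alpha$. On reaching $\alpha(c)$, it backs up to $\alpha(a)$. Together with the robot of $w$ it then follows a path in $C(w)$ from $(\alpha(a),w)$ to $(\alpha(a'),w)$. Finally it backs up to $\alpha(c')$ and continues.
\end{proof}

\begin{lemma}\label{lem:cut}
Two mobile terminals are connected in $G$ if and only if an admissible path joins them. Given a semialgebraic admissible path, a simple path in $G$ and its links can be computed in polynomial time.
\end{lemma}
\begin{proof}
A concatenation of links is admissible. Conversely, let $\alpha$ be admissible from $u$ to $v$, and put $w_0=u$. Given $w_i\ne v$, let $\sigma_i$ be the last parameter at which $\alpha$ is in $N(w_i)$. Let $\sigma_i'$ be the first later parameter at which $\alpha$ is in a territory, and call this territory $N(w_{i+1})$. The $w_i$ are distinct, so the sequence ends at $v$. They are mobile, since they lie in the component of $u$.

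Go from $w_i$ to $\alpha(\sigma_i)$ inside $N(w_i)$, follow $\alpha$ to $\alpha(\sigma_i')$, and go to $w_{i+1}$ inside $N(w_{i+1})$. Consider an excursion of this path at a terminal $w\ne w_i,w_{i+1}$. By~\eqref{eq:space} it is an excursion of $\alpha$, and by construction it avoids $N(w)$. It is passable by admissibility if $w$ is trapped, and by Lemma~\ref{lem:mobile} if $w$ is mobile. So the path is a link.
\end{proof}

Next we show that no plan can do better than the motion graph. This is not obvious, since a plan may move many robots at once, and may use all of the space around a trapped terminal.

\begin{lemma}\label{lem:necessary}
Suppose that one robot moves along a path $\alpha$ between mobile terminals, while another robot starts at a trapped terminal $y$ and never conflicts with the first. Then every excursion of $\alpha$ at $y$ is passable.
\end{lemma}
\begin{proof}
Let $\gamma$ be the path of the second robot, with both paths parametrized by time in $[0,1]$. Then $\gamma$ stays in $\D_4(y)$. The path $\alpha$ lies in another component of $\F$, so it avoids $N(y)$. Apply Lemma~\ref{lem:pass} to an excursion of $\alpha$ and to the whole of $\gamma$. In case~(ii), the difference $\sigma-\tau$ is nonnegative at the beginning of the curve and nonpositive at its end. So $\sigma=\tau$ somewhere on the curve, and the robots conflict at that time. Hence case~(i) holds.
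\end{proof}

It remains to find admissible paths. Let $y_1,\dots,y_j$ be the trapped terminals, and define $M\subset\R^6$ by
\[
M=\Bigl\{(p,0,0):\ p\in\F\setminus\bigcup_i\D_2(y_i)\Bigr\}\ \cup\ \bigcup_i\bigl\{(p,\ q-y_i,\ i\,(q-y_i)):\ (p,q)\in C(y_i)\bigr\}.
\]
A point of $M$ encodes a collision-free placement of one traveling robot and the trapped robots, of which at most one is displaced. The last coordinate identifies the displaced robot. The pieces of $M$ are closed, and they meet only where no robot is displaced. So the placement depends continuously on the point of $M$.

\begin{lemma}\label{lem:compute}
The components of $G$, and an admissible path between two vertices of a component, can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be mobile. By Lemma~\ref{lem:link} with $X=\{y_1,\dots,y_j\}$, an admissible path from $u$ to $v$ gives a path in $M$ from $(u,0,0)$ to $(v,0,0)$. Conversely, the first coordinate of any such path in $M$ is admissible, by Lemma~\ref{lem:necessary}. The set $M$ is described by polynomially many inequalities of bounded degree. Now apply Fact~\ref{f:alg} and Lemma~\ref{lem:cut}.
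\end{proof}

\subsection{The algorithm}

The algorithm computes the trapped terminals and the components of $G$. If a component has nonzero charge, it reports that there is no plan. Otherwise it matches $S\setminus T$ to $T\setminus S$ within the components, and handles the matched pairs $(s,t)$ one by one as follows.
\begin{enumerate}
\item Compute an admissible path from $s$ to $t$, and cut it into links through terminals $s=w_0,\dots,w_\ell=t$.
\item Take the last occupied terminal $w_i$ before $w_\ell$, and move its robot to $w_\ell$ link by link, using Lemma~\ref{lem:link}.
\item If $i>0$, repeat step~2 with $w_i$ in place of $w_\ell$.
\end{enumerate}

\begin{theorem}\label{thm:six}
A balanced well-spaced instance is solvable if and only if every component of $G$ has charge zero. This can be decided, and a plan computed, in polynomial time. In particular, in any polygonal workspace every balanced instance with $\mu=\beta=6$ is solvable.
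\end{theorem}
\begin{proof}
Consider any plan. A robot that starts at a mobile terminal ends at a mobile terminal. Every trapped terminal is a start, so by Lemma~\ref{lem:necessary} the path of this robot is admissible. By Lemma~\ref{lem:cut} it begins and ends in the same component of $G$. Hence all charges are zero.

Conversely, suppose that all charges are zero. When the pair $(s,t)$ is handled, $s$ is occupied and $t$ is vacant. Steps 2 and 3 use each link once, and always toward a vacant terminal. Their net effect is to vacate $s$ and fill $t$. After all pairs have been handled, the occupied set is $T$. There are $O(m^2)$ links in total. Each has polynomially many excursions, and each excursion needs at most one application of Fact~\ref{f:alg} to a set $C(w)\subset\R^4$.

If $\beta=6$, then $S\cap T=\emptyset$ and no terminal is trapped. All paths are then admissible, so the components of $G$ correspond to components of $\F$ and have charge zero.
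\end{proof}

\subsection{The length of the plan}

We now show that each passing maneuver can be carried out with length $O(1)$. All implied constants in this subsection are absolute. The \emph{intrinsic diameter} of a connected set is the largest length of a shortest path within the set between two of its points.

\begin{lemma}\label{lem:local}
For $r\in\{2,4\}$, the intrinsic diameters of the components of $\F\cap\cD_r(w)$ sum to $O(1)$.
\end{lemma}
\begin{proof}
Cover $\cD_5(w)$ by $O(1)$ cells of diameter $1/2$. The union of the unit discs about the obstacle points in one cell is star-shaped around any point of the cell. Its radial function is a maximum of uniformly Lipschitz functions, so its boundary has length $O(1)$. Hence the boundary of $\F\cap\cD_r(w)$ has total length $O(1)$.

To join two points of a component $Q$, follow the segment between them, and bypass each component of $\R^2\setminus Q$ that it meets by walking along its boundary. Each boundary arc is used at most twice. The length is thus at most $\operatorname{diam}Q+2|\partial Q|\le3|\partial Q|$.
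\end{proof}

\begin{lemma}\label{lem:short}
Suppose that in Lemma~\ref{lem:pass} both $\alpha$ and $\gamma$ are locally shortest paths of length $O(1)$, and that case~(i) holds. Then one can compute in polynomial time a passing maneuver of length $O(1)$.
\end{lemma}
\begin{proof}
Parametrize both paths by arc length, and let $f(\sigma,\tau)=|v|^2$, where $v=\alpha(\sigma)-\gamma(\tau)$. By Fact~\ref{f:geo}, the functions
\[
f_\sigma=2v\cdot\alpha',\qquad f_\tau=-2v\cdot\gamma',\qquad f_{\sigma\tau}=-2\alpha'\cdot\gamma'
\]
are $O(1)$-Lipschitz. Let $Z=\{f=4\}$. At each point of $Z$ one of the three has absolute value at least $1$. Indeed, if $|f_\sigma|,|f_\tau|<1$, then $\alpha'$ and $\gamma'$ have components less than $1/4$ in the direction of $v$, and so $|\alpha'\cdot\gamma'|\ge7/8$. As $f$ is piecewise analytic, $Z$ consists of finitely many arcs and points.

Divide the parameter rectangle into $O(1)$ boxes so small that, in each box meeting $Z$, one of the three functions has absolute value at least $1/2$ throughout. If this is $f_\sigma$ or $f_\tau$, then within the box $Z$ lies on an $O(1)$-Lipschitz graph and has length $O(1)$.

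If it is $f_{\sigma\tau}$, then $Z'=\{f_\sigma=0\}$ lies on such a graph. By Rolle's theorem, a line $\tau=\text{const}$ contains at most one more point of $Z$ than of $Z'$ in the box. The integral over $\tau$ of the number of points of $Z$ is therefore $O(1)$. By symmetry the same holds for lines $\sigma=\text{const}$. The length of $Z$ in the box is at most the sum of these two integrals.

So $Z$ has length $O(1)$. The two corners lie on the outer boundary of one component of $\Phi$. This boundary is connected, and is contained in the union of $Z$ and the boundary of the rectangle. A simple path in it between the corners is the required maneuver. With rational parametrizations of the circular arcs, it can be found in a planar arrangement of algebraic curves of bounded degree.
\end{proof}

\begin{theorem}\label{thm:length}
For a balanced instance with $\mu=\beta=\rho\ge6$, a plan of length at most $(1+O(1/\rho))\,\OPT$ can be computed in polynomial time.
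\end{theorem}
\begin{proof}
Run the algorithm with a matching of $S$ to $T$ that minimizes the sum $L$ of the shortest-path distances in $\F$, and use shortest paths in step~1. Clearly $L\le\OPT$.

Let $\alpha$ be one of these paths, of length $\ell\ge\rho$. The closed auras are at distance at least $\rho-4\ge\rho/3$ from each other. So $\alpha$ meets at most $1+3\ell/\rho\le4\ell/\rho$ of them. It suffices to show that each such terminal $w$ adds $O(1)$ to the length.

By Lemma~\ref{lem:local}, the two connections inside $N(w)$ can be chosen of length $O(1)$. For each component of $\F\cap\cD_4(w)$, the part of $\alpha$ between its first and last visit is no longer than the intrinsic diameter of that component. Hence the excursions of $\alpha$ at $w$ have total length $O(1)$. One that enters the aura has length at least $4$, so only $O(1)$ maneuvers are needed.

For these, choose $\gamma$ in Lemma~\ref{lem:mobile} to be the initial part of a shortest path from $w$ to another terminal. It has length $O(1)$ by Lemma~\ref{lem:local}. By Lemma~\ref{lem:short}, each maneuver then has length $O(1)$, and so does the backing up in Lemma~\ref{lem:link}.
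\end{proof}

\section{Small bichromatic separation}\label{sec:mono}

We now assume only that $\mu=18$. The first step is to move the robots away from nearby targets.

\begin{lemma}\label{lem:normal}
For a balanced instance with $\mu=18$, one can compute in polynomial time a collision-free motion from $S$ to a set $S^*$ such that the instance $(S^*,T)$ is well-spaced.
\end{lemma}
\begin{proof}
Call a start $s$ and a target $t$ \emph{close} if $|s-t|<6$. Each start and each target is in at most one close pair. For a close pair, let $K$ be the component of $\F\cap\cD_6(t)$ that contains $s$. If $K$ meets $\partial\D_6(t)$, let $s^*$ be a point of $K$ on this circle. Otherwise $K$ is a whole component of $\F$. It then contains a target, which can only be $t$, and we let $s^*=t$. In both cases we move the robot from $s$ to $s^*$ inside $K$. All other robots stay where they are.

The disc $\cD_6(t)$ is at distance at least $6$ from every start other than $s$, and from every disc $\cD_6(t')$ with $t'\in T\setminus\{t\}$. So the motions are collision-free, and the points of $S^*$ are pairwise at distance at least $6$. By construction, each of them either is a target or has distance at least $6$ from all targets.
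\end{proof}

\begin{theorem}\label{thm:decide}
For unlabeled unit discs in an arbitrary polygonal workspace with monochromatic separation $\mu=18$, one can decide in polynomial time whether a plan exists, and if so compute one.
\end{theorem}
\begin{proof}
Reject the instance if it is not balanced. Otherwise apply Lemma~\ref{lem:normal}. Motions are reversible, so $(S,T)$ is solvable if and only if $(S^*,T)$ is. Now apply Theorem~\ref{thm:six}.
\end{proof}

The proofs of Theorems~\ref{thm:six} and~\ref{thm:decide} use no metric property other than the triangle inequality. Both theorems therefore also hold for translating copies of any fixed centrally symmetric convex polygon, with distances measured in the norm that it defines. This includes axis-parallel squares.

\medskip
We return to discs, and determine when the answer in Theorem~\ref{thm:decide} is always positive. Only trapped robots can be an obstruction. The next lemma shows that they block nothing if they can move a distance of $3$. The reason is that a shortest path cannot come very near to a gate.

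\begin{lemma}\label{lem:three}
Let $w$ be a trapped terminal whose component of $\F$ contains a point $s$ with $|s-w|\ge3$. Then every transit at $w$ is passable.
\end{lemma}
\begin{proof}
Passability depends only on the endpoints. We may thus assume that the transit $\alpha$ is a shortest path in $\F\cap\cD_4(w)$ between them. It lies outside the component of $w$, so it avoids $N(w)$. Let $\gamma$ be a path in $\F$ from $w$ to $s$, and suppose that case~(ii) of Lemma~\ref{lem:pass} holds for a gate $k_1k_2$ with midpoint $o$. Then each of $w$ and $s$ conflicts across this gate with a point of $\alpha$. By Lemma~\ref{lem:gate}(ii), these two points of $\alpha$ lie on the same side of the gate.

Let $k$ be the point on that side with $|k-k_1|=|k-k_2|=2$. Let $\Delta$ be the triangle $kk_1k_2$, and let $\Lambda$ be the cone with apex $k$ that it spans. The angle of $\Lambda$ is less than $60^\circ$. Also $\Delta\subset\D_2(o)\subset\D_4(w)$, so the endpoints of $\alpha$ lie outside $\Delta$.

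\emph{Step 1: every point of $\alpha$ in $\Delta$ is at distance at most $1$ from $k$.}
Otherwise, let $p$ be a point of $\alpha$ in $\Delta$ that is farthest from $k$. The gate has no free point, and the free points on the sides $kk_i$ are within distance $1$ of $k$. So $p$ lies in the interior of $\Delta$, and the distance from $k$ along $\alpha$ has a local maximum at $p$. By Fact~\ref{f:geo}, the piece of $\alpha$ that follows $p$ is perpendicular to $pk$. It can be neither a segment nor an arc that bends away from $k$. It is therefore a unit arc about an obstacle point $k'$ on the segment $pk$.

The point $k'$ is in the interior of $\Delta$, so all three sides of the triangle $k'k_1k_2$ are gates. This triangle contains $p$, and $\alpha$ cannot leave it. That is impossible, since $\alpha$ ends outside $\Delta$.

\emph{Step 2: if a point $p$ of $\alpha$ on the side of $k$ conflicts with $q$ across the gate, then $q\in\Lambda\cap\D_3(k)$.}
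Let $x_0$ be the first point of the segment from $p$ to $q$ that lies in $\Delta$. If $x_0=p$, then $|x_0-k|\le1$ by Step~1. Otherwise $x_0$ lies on a side $kk_i$, and
\[
|x_0-k|=2-|x_0-k_i|\le1+|x_0-p|,
\]
because $|p-k_i|\ge1$. In both cases, $|x-k|\le1+|x-p|$ for all $x$ between $x_0$ and $q$. In particular $|q-k|<3$.

If $q\notin\Lambda$, then after crossing the gate the segment leaves $\Lambda$ at a point $x$ beyond some $k_i$. There
\[
1+|x-p|\ \ge\ |x-k|\ =\ 2+|x-k_i|\ \ge\ 3-|x-q|.
\]
This gives $|p-q|\ge2$, a contradiction.

By Step~2, both $w$ and $s$ lie in $\Lambda\cap\D_3(k)$. Any two points of this sector are at distance less than $3$, contrary to the hypothesis. So case~(i) of Lemma~\ref{lem:pass} holds.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\mu\ge18$. If $\beta\ge3$, then every balanced instance in every polygonal workspace is solvable, and a plan can be computed in polynomial time. If $\beta<3$, then some balanced instance is unsolvable.
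\end{theorem}
\begin{proof}
Let $\beta\ge3$ and apply Lemma~\ref{lem:normal}. A trapped terminal $w$ of $(S^*,T)$ is a target, and its component contains a start $s$ of the original instance. Since $|s-w|\ge3$, Lemma~\ref{lem:three} applies. So every path between mobile terminals is admissible, and all components of $G$ have charge zero. Theorem~\ref{thm:six} gives a plan. The second statement follows from Lemmas~\ref{lem:polygonal} and~\ref{lem:beta}.
\end{proof}

\section{Conclusion}

Unlabeled motion planning for discs in the plane is polynomial once the starts are far enough apart and the targets are far enough apart, whatever the obstacles. If in addition every start is at distance at least $3$ from every target, then counting starts and targets in each component decides solvability. Several questions remain.

The common value of $\mu$ and $\beta$ from which on every balanced instance is solvable lies between $\sqrt{21}$ and $6$. What is it exactly? And what is the smallest $\mu$ for which the problem is polynomial? Our constant $18$ comes only from the simple reduction in Lemma~\ref{lem:normal}.

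We have used general algebraic tools and have not optimized the running time. Can one come close to the bound $O(n\log n+mn+m^2)$ known for simple polygons?

Finally, suppose that the robots start and end in small clusters that are far from each other. Is the problem polynomial for every fixed cluster size? One would need to know whether a group of robots that can travel a long way together can also be taken apart.

\end{document}
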